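\documentclass[aps,prd,floats,floatfix,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bbold,hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cof}{cof}
\newcommand{\Mn}{M_{\rm new}}
\newcommand{\MM}{\mathcal{M}^2}

\begin{document}

\title{Sharp bounds on the approach to decoupling in the Georgi-Machacek model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive bounds on the tree-level couplings of the 125~GeV Higgs boson that hold throughout the theoretically allowed parameter space of the Georgi-Machacek model, with no expansion in the mass $\Mn$ of the lightest new scalar. We show that the coupling to $W$ and $Z$ pairs, normalized to its Standard Model value, obeys $\kappa_V^2-1<(8\pi v^2/3-m_h^2)/\Mn^2$, and that the constant cannot be lowered. A family of potentials whose global minimum is known exactly comes close to this bound at finite mass. In particular, a 10\% enhancement of $\kappa_V$ is possible at $\Mn=1.44$~TeV and impossible above 1.50~TeV. We also determine in closed form the masses beyond which the deviations have a definite sign: $\kappa_V\geq1$ above $M_V\simeq583$~GeV, and the fermion coupling obeys $\kappa_f\leq1$ above $M_f\simeq1516$~GeV. Both thresholds are optimal. The sign of $\kappa_V-1$ depends on the electroweak vacuum being the global minimum; perturbative unitarity and boundedness from below alone permit $\kappa_V<1$ at arbitrarily large $\Mn$.
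\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A Higgs coupling to $W$ and $Z$ pairs above its Standard Model (SM) value, $\kappa_V>1$, cannot be produced at tree level by extra doublets or singlets. In a weakly coupled scalar sector it requires a doubly charged state~\cite{GHW,FRU}. The standard benchmark for this possibility is the Georgi-Machacek (GM) model~\cite{GM,CG}, in which a real and a complex triplet are arranged so as to respect custodial SU(2). To interpret coupling measurements in this model one needs to know how large the deviations can be, and which signs they can have, for a given mass $\Mn$ of the lightest new scalar.

Hartling, Kumar and Logan~\cite{HKL} showed that the model has a decoupling limit, in which the couplings to vector bosons and fermions behave as
\begin{equation}
\kappa_V\simeq1+\frac38\frac{M_1^2v^2}{\mu_3^4},\qquad
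\kappa_f\simeq1-\frac18\frac{M_1^2v^2}{\mu_3^4}.
\label{eq:HKL}
\end{equation}
Here $\mu_3$ is the triplet mass parameter, and the trilinear couplings $M_{1,2}$ are taken to be at most of order $\mu_3$. They obtained $|M_1|\lesssim3.3\mu_3$ from unitarity at large $\mu_3$, and limited $M_2$ numerically. Their scans gave deviations of 10\% for $\Mn$ around 800~GeV, and $\kappa_V\geq1$ for $\Mn\gtrsim500$~GeV. Later scans found that a sizable simultaneous enhancement of $\kappa_V$ and $\kappa_f$ needs light scalars~\cite{HKL2}. Upper limits on the new mass scale as a function of $\kappa_V$ were studied for several extended Higgs sectors in Ref.~\cite{BDY}.

The strongest closed-form bound at finite mass that we know of is due to Logan and Rentala~\cite{LR}. Applying the Lee-Quigg-Thacker argument~\cite{LQT} to the GM model and its generalizations, they found
\begin{equation}
\kappa_V^2-1\leq\frac53s_H^2<\frac{16\pi v^2-5m_h^2}{4m_5^2+5m_h^2},
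\label{eq:LR}
\end{equation}
where $m_5$ is the custodial fiveplet mass and $s_H^2$ is the fraction of $M_W^2$ generated by the triplets. They pointed out that this lies well above the values populated in scans. A related bound, and the correlations among masses and mixing angles near decoupling, were given in Ref.~\cite{CDGMS}. Boundedness from below is understood analytically~\cite{HKL,MP}, and competing vacua have been studied in Refs.~\cite{HKL,AFLS,BA}. For the general potential, however, the absence of deeper minima is still checked point by point in numerical studies~\cite{GMCALC,CE}.

In this paper we impose the same theoretical constraints as Ref.~\cite{HKL} and obtain three results that are exact at tree level. The first is
\begin{equation}
\kappa_V^2-1<\frac{8\pi v^2/3-m_h^2}{\Mn^2}\simeq\left(\frac{701~{\rm GeV}}{\Mn}\right)^2 ,
\label{eq:main}
\end{equation}
valid for every $\Mn$ and with the best possible constant. The corresponding scale in Eq.~(\ref{eq:LR}) is 861~GeV. The constant in Eq.~(\ref{eq:main}) is the one suggested by Eq.~(\ref{eq:HKL}) and the limit on $M_1$. What is new is that no higher-order term or other region of parameter space can exceed it, and that it is approached by potentials with a stable vacuum. These potentials reach $\kappa_V=1.1$ at $\Mn=1.44$~TeV, within about 4\% of the largest mass possible. The other two results are
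\begin{equation}
\kappa_V\geq1\ \ {\rm for}\ \Mn\geq M_V\simeq583~{\rm GeV},\qquad
\kappa_f\leq1\ \ {\rm for}\ \Mn\geq M_f\simeq1516~{\rm GeV},
\label{eq:signs}
\end{equation}
with $M_V$ and $M_f$ given in Eqs.~(\ref{eq:MV}) and (\ref{eq:Mf}). Neither threshold can be lowered.

We set up the model in Sec.~\ref{sec:model} and turn the theoretical constraints into a few explicit inequalities in Sec.~\ref{sec:constraints}. In Sec.~\ref{sec:couplings} we derive Eqs.~(\ref{eq:main}) and (\ref{eq:signs}) and revisit the decoupling limit. Section~\ref{sec:conclusions} contains our conclusions. Two degenerate cases and the parameter points that approach the thresholds are treated in the appendices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The model}
\label{sec:model}

The scalars form a bi-doublet $\Phi$ and a bi-triplet $X$ of SU(2)$_L\times$SU(2)$_R$. We choose the gauge $\Phi=\sqrt{u/2}\,\mathbb{1}$ with $u\geq0$, and the Cartesian basis in which $X$ is a real $3\times3$ matrix. The general custodial potential~\cite{AK}, with the parameters of Ref.~\cite{HKL}, is then\footnote{In this basis $(t^a)_{ij}=-i\epsilon_{aij}$, so the traces used in Ref.~\cite{HKL} become $\Tr(X^\dagger t^aXt^b)=2(\cof X)_{ab}$ and $\Tr(\Phi^\dagger\tau^a\Phi\tau^b)=u\,\delta^{ab}/4$.}
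\begin{eqnarray}
V&=&\frac{\mu_2^2}{2}u+\frac{\mu_3^2}{2}|X|^2+\lambda_1u^2+\lambda_2u|X|^2+\lambda_3\Tr[(X^TX)^2]+\lambda_4|X|^4\nonumber\\
&&-\frac{\lambda_5}{2}u\Tr\cof X-\frac{M_1}{4}u\Tr X-6M_2\det X,
\label{eq:V}
\end{eqnarray}
where $|X|^2=\Tr X^TX$ and $\cof X$ is the matrix of cofactors. The electroweak vacuum lies at $u=v_\phi^2>0$, $X=v_\chi\mathbb{1}$, with $v_\phi^2+8v_\chi^2=v^2$. Reversing the signs of $X$, $M_1$ and $M_2$ if necessary, we take $v_\chi\geq0$.

The spectrum contains a fiveplet of mass $m_5$, a triplet of mass $m_3$, and two singlets $h$ and $H$ with mixing angle $\alpha$. We take $m_H>m_h$ and define $\Mn=\min(m_H,m_3,m_5)$. We fix $m_h=125$~GeV and $v=246$~GeV, and from now on \emph{use units in which $v=1$}. It is convenient to abbreviate
\begin{gather}
c=v_\phi,\qquad s=s_H=\sqrt8\,v_\chi,\qquad \tau=s^2/c^2,\qquad C=\cos\alpha\geq0,\qquad S=-\sin\alpha,\nonumber\\
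\eta=m_h^2\simeq0.2582,\qquad \Delta=m_H^2-\eta,\qquad D=\Delta C^2,\nonumber\\
g=2\lambda_2-\lambda_5,\qquad \lambda=\lambda_3+3\lambda_4,\qquad \lambda'=\lambda_3+\lambda_4 .
\end{gather}
In the basis of the doublet and triplet custodial singlets, $h=(C,S)$ and $H=(-S,C)$. We replace the trilinear couplings by
\begin{equation}
Y=6M_2v_\chi,\qquad P=c^2\left(\frac{M_1}{4v_\chi}-g\right)=\mu_3^2-Y+\frac12\lambda s^2 .
\end{equation}
The last equality is the minimization condition for $v_\chi$, and it defines $P$ when $v_\chi=0$. The masses and the singlet mass matrix of Ref.~\cite{HKL} now read
\begin{align}
m_3^2&=P/c^2+2\lambda_2-\tfrac12\lambda_5, &
\MM_{11}&=8\lambda_1c^2=\eta+\Delta S^2,\nonumber\\
m_5^2&=P+2Y+(2\lambda_2+\tfrac12\lambda_5)c^2+\lambda_3s^2, &
\MM_{12}&=-\sqrt{3/2}\,(s/c)P=-\Delta SC,\nonumber\\
&&\MM_{22}&=P-Y+gc^2+\lambda s^2=\eta+D .
\label{eq:masses}
\end{align}
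Note that $D=m_H^2-8\lambda_1c^2$.

When $s>0$ and $C>0$ we define a ratio of the two mixing angles,
\begin{equation}
R=\sqrt6\,\frac{Sc}{Cs},\qquad\text{so that}\qquad 3P=RD,\qquad \Delta S^2=\frac16R^2D\tau=\frac12RP\tau .
\label{eq:R}
\end{equation}
The combinations $2\MM_{22}+m_5^2$, $\MM_{22}+2m_5^2$ and $3\MM_{22}$ give three sum rules,\footnote{Equation~(\ref{eq:A}) combines the two identities behind Eqs.~(14) and (16) of Ref.~\cite{CDGMS}. With $RD$ replaced by $3P$, all three sum rules also hold when $s$ or $C$ vanishes.}
\begin{eqnarray}
m_5^2+2\eta+(2-R)D&=&\tfrac32(4\lambda_2-\lambda_5)c^2+\tfrac32(\lambda+\lambda')s^2\equiv W,\label{eq:A}\\
2m_5^2+\eta+(1-R)D&=&3Y+6\lambda_2c^2+3\lambda's^2,\label{eq:B}\\
3\eta+(3-R)D&=&3gc^2+3\lambda s^2-3Y.\label{eq:C}
\end{eqnarray}
The couplings of $h$ are $\kappa_V=cC+\sqrt{8/3}\,sS$ and $\kappa_f=C/c$. They satisfy
\begin{eqnarray}
\kappa_V^2-1&=&\frac53s^2-\left(\sqrt{8/3}\,sC-cS\right)^2=\frac{s^2}{6}\left[10-C^2(R-4)^2\right],\label{eq:kV}\\
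1-\kappa_f^2&=&\frac{C^2\tau}{6}\,(R^2-6).\label{eq:kf}
\end{eqnarray}
Finding the signs of the deviations therefore amounts to locating $R$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Theoretical constraints on the potential}
\label{sec:constraints}

We call a parameter point \emph{allowed} if it satisfies perturbative unitarity, the quartic part of $V$ is positive in every field direction, and the electroweak vacuum is a global minimum.

\subsection{Perturbative unitarity and boundedness from below}

For high-energy $2\to2$ scalar scattering, the requirement $|{\rm Re}\,a_0|<1/2$ amounts to~\cite{AK,HKL}
\begin{gather}
\sqrt{(6\lambda_1-7\lambda_3-11\lambda_4)^2+36\lambda_2^2}+|6\lambda_1+7\lambda_3+11\lambda_4|<4\pi,\nonumber\\
\sqrt{(2\lambda_1+\lambda_3-2\lambda_4)^2+\lambda_5^2}+|2\lambda_1-\lambda_3+2\lambda_4|<4\pi,\nonumber\\
|2\lambda_3+\lambda_4|<\pi,\qquad|\lambda_2-\lambda_5|<2\pi .
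\label{eq:uni}
\end{gather}
Positivity of the quartic terms for $X=0$, for $X$ of rank one, and for $X\propto\mathbb{1}$ requires
\begin{equation}
\lambda_1>0,\qquad\lambda'>0,\qquad\lambda>0,\qquad\lambda_5<2\lambda_2+4\sqrt{\lambda_1\lambda/3}.
\label{eq:bfb}
\end{equation}
Let $\bar\lambda=\lambda+\frac52\lambda'=\frac12(7\lambda_3+11\lambda_4)$. Since $\lambda_1$ and $\bar\lambda$ are positive, the first unitarity condition is equivalent to
\begin{equation}
\lambda_1<\pi/3,\qquad\bar\lambda<\pi,\qquad9\lambda_2^2<(2\pi-6\lambda_1)(2\pi-2\bar\lambda).
\label{eq:cone}
\end{equation}

Our results are expressed through two constants,
\begin{equation}
L=\frac{8\pi}{3}-\eta\simeq8.1194,\qquad K=\sqrt{6\pi L}\simeq12.3712 .
\end{equation}
The formula for $\MM_{11}$ gives $8\lambda_1\geq\eta$ and $\Delta S^2<L$. We can thus introduce $x,y\in(0,1]$ and rewrite Eq.~(\ref{eq:cone}) as
\begin{equation}
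8\lambda_1=\eta+L(1-x^2),\qquad\bar\lambda=\pi(1-y^2),\qquad6|\lambda_2|<Kxy .
\label{eq:xy}
\end{equation}
We will also need
\begin{equation}
6|\lambda_2|<4\pi-6\lambda_1-2\bar\lambda,\qquad
\lambda_5<\frac23\left[\sqrt{(2\pi-6\lambda_1)(2\pi-2\bar\lambda)}+\sqrt{6\lambda_1\cdot2\bar\lambda}\right]\leq\frac{4\pi}{3}.
\label{eq:l2l5}
\end{equation}
The first follows from Eq.~(\ref{eq:cone}) by comparing geometric and arithmetic means. The second uses Eq.~(\ref{eq:bfb}) and the Cauchy-Schwarz inequality. Finally, $4\lambda_2-\lambda_5<2\pi+3\lambda_2$ gives
\begin{equation}
W<\left(3\pi+\tfrac92\lambda_2\right)c^2+\tfrac32\bar\lambda s^2
<\left(6\pi-\tfrac92\lambda_1\right)c^2+\tfrac32\bar\lambda(s^2-c^2)<6\pi .
\label{eq:W}
\end{equation}

\subsection{Absence of deeper minima}

For our bounds it is enough to compare the vacuum with other configurations of the form $X=\sigma\mathbb{1}/\sqrt3$. We write $u=c^2+2c\hat\phi$ and $\sigma=\sigma_0+\hat\sigma$, where $\sigma_0=\sqrt{3/8}\,s>0$. Because $V$ is quadratic in $u$, its exact expansion about the vacuum value $V_0$ is
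\begin{equation}
V-V_0=\frac12\MM_{11}\hat\phi^2+\MM_{12}\hat\phi\hat\sigma+\frac12\MM_{22}\hat\sigma^2+gc\,\hat\phi\hat\sigma^2+k\hat\sigma^3+\frac\lambda3\hat\sigma^4,
\qquad k\sigma_0=\frac{\lambda s^2}{2}-\frac Y3 .
\label{eq:shift}
\end{equation}
This must be nonnegative on the half plane $\hat\phi\geq-c/2$. We test it along three lines.

On the line $\hat\phi=0$ the condition is $k^2\leq2\lambda\MM_{22}/3$, or
\begin{equation}
\left|Y-\tfrac32\lambda s^2\right|\leq\tfrac32\sqrt{\lambda s^2\MM_{22}} .
\label{eq:V1}
\end{equation}

On the ray $(\hat\phi,\hat\sigma)=\rho\,(C,S)$ with $\rho\geq0$, we have $V-V_0=\frac12\eta\rho^2+S^2(gcC+kS)\rho^3+\frac13\lambda S^4\rho^4$. For $S>0$ this requires $gcC+kS\geq-\sqrt{2\eta\lambda/3}$. Multiplying by $3\sigma_0/S$ gives
\begin{equation}
Y\leq\frac{9gc^2}{2R}+\frac32\lambda s^2+\frac{3s}{2S}\sqrt{\eta\lambda}\qquad(R>0).
\label{eq:V2}
\end{equation}

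On the boundary $\hat\phi=-c/2$, with $\hat\sigma=z\sigma_0$, Eqs.~(\ref{eq:masses}) and (\ref{eq:shift}) give
\begin{equation}
\frac{V-V_0}{\sigma_0^2}=\frac{\MM_{11}}{3\tau}+\frac P2z(z+2)-\frac Y6z^2(2z+3)+\frac{\lambda s^2}{8}z^2(z+2)^2 .
\end{equation}
Setting $z=(q+1)/2$, we find for every real $q\neq-1$
\begin{equation}
3(q+4)Y\leq9P\,\frac{q+5}{q+1}+\frac9{16}(q+5)^2\lambda s^2+\frac{24\,\MM_{11}}{\tau(q+1)^2}.
\label{eq:V3}
\end{equation}
These three conditions are only necessary. Whenever we construct an allowed point below, we verify stability in the full field space.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The approach to the decoupling limit}
\label{sec:couplings}

\subsection{Upper bound on the $hVV$ coupling}
\label{sec:upper}

We multiply Eq.~(\ref{eq:A}) by $\beta s^2$, with $0<\beta\leq4/3$, express $P$ through $\MM_{12}$, and add $\MM_{11}=8\lambda_1c^2$. The result is
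\begin{equation}
\Tr(N\MM)+\beta s^2m_5^2=8\lambda_1c^2+\beta s^2W,\qquad
N=\begin{pmatrix}1&\sqrt{3/2}\,\beta sc\\ \sqrt{3/2}\,\beta sc&2\beta s^2\end{pmatrix}.
\label{eq:N}
\end{equation}
The matrix $N$ is positive semidefinite, since $\det N=\beta s^2(2-\frac32\beta c^2)\geq0$. In the mass basis,
\begin{equation}
\Tr(N\MM)=\eta(1+2\beta s^2)+\Delta N_H,\qquad N_H=S^2-\sqrt6\,\beta\,scSC+2\beta s^2C^2\geq0 .
\end{equation}
By Eqs.~(\ref{eq:xy}) and (\ref{eq:W}), the right-hand side of Eq.~(\ref{eq:N}) is less than
\begin{equation}
\frac{8\pi}{3}c^2+3\pi\beta s^2c^2+\frac{3\pi}{2}\beta s^4-\left[Lc^2x^2-\frac34\beta Ks^2c^2xy+\frac{3\pi}{2}\beta s^4y^2\right].
\end{equation}
The quadratic form in brackets is nonnegative, because $K^2=6\pi L$ and $\beta c^2\leq16/9$. Hence
\begin{equation}
\Delta N_H+\beta s^2m_5^2<L-\left(\frac{8\pi}{3}-3\pi\beta+2\beta\eta\right)s^2-\frac{3\pi}{2}\beta s^4 .
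\label{eq:master}
\end{equation}

We now choose $\beta=2/3$. For this value the weights of the two heavy masses add up to $\kappa_V^2-1$ plus a perfect square, as one checks from Eq.~(\ref{eq:kV}):
\begin{equation}
N_H+\frac23s^2=\kappa_V^2-1+\left(\sqrt2\,cS-\sqrt3\,sC\right)^2 .
\label{eq:square}
\end{equation}
Let $\epsilon=\kappa_V^2-1>0$ and $\Mn^2\geq\eta$. Both $\Delta$ and $m_5^2-\eta$ are at least $\Mn^2-\eta$. Subtracting $\frac23\eta s^2$ from Eq.~(\ref{eq:master}) therefore gives
\begin{equation}
(\Mn^2-\eta)\,\epsilon<L-\left(\frac{2\pi}{3}+2\eta\right)s^2-\pi s^4 .
\end{equation}
Equation~(\ref{eq:kV}) implies $s^2\geq3\epsilon/5$, and we obtain
\begin{equation}
\Mn^2<\frac{L}{\kappa_V^2-1}-\frac{2\pi+\eta}{5}-\frac{9\pi}{25}(\kappa_V^2-1).
\label{eq:bound}
\end{equation}
The right-hand side exceeds $1.6$ for all $\epsilon\leq5/3$, so the bound also holds when $\Mn^2<\eta$. Dropping the negative terms gives Eq.~(\ref{eq:main}). This derivation does not use the global minimum condition.

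The choice $\beta=4/3$, together with $N_H\geq0$, gives a bound in the $(m_5,s_H)$ plane used for fiveplet searches,
\begin{equation}
s^2(m_5^2+2\eta)<2\pi-\frac34\eta+\pi s^2\left(1-\frac32s^2\right)\leq\frac{13\pi}{6}-\frac34\eta .
\label{eq:sH}
\end{equation}
In the same notation Eq.~(\ref{eq:LR}) reads $s^2(m_5^2+\frac54\eta)<\frac{12\pi}{5}-\frac34\eta$. Within the GM model, Eq.~(\ref{eq:sH}) is thus stronger at every $m_5$.

\subsection{Potentials that approach the bound}
\label{sec:family}

To show that large deviations do occur, we need potentials whose global minimum is under control. Writing $V$ as a sum of nonnegative terms achieves this, as is familiar from the potential without trilinear couplings~\cite{CG}. The trilinear couplings can be included because $X$, $u\mathbb{1}$ and $\cof X$ all represent bi-triplets. We take
\begin{equation}
V=\left|\mu X-b\,u\mathbb{1}-d\cof X\right|^2+\left[e(u-c^2)+f(|X|^2-\sigma_0^2)\right]^2,
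\qquad(\mu-dv_\chi)v_\chi=bc^2,
\label{eq:sos}
\end{equation}
with $e,f>0$. Both squares vanish at the electroweak vacuum, which is therefore a global minimum. The quartic part is at least $(eu+f|X|^2)^2$, so it is positive in every direction. Using $|\cof X|^2=\frac12(|X|^4-\Tr[(X^TX)^2])$, we recover Eq.~(\ref{eq:V}) up to a constant, with
\begin{gather}
\lambda_1=3b^2+e^2,\quad\lambda_2=2ef,\quad\lambda_3=-\frac{d^2}{2},\quad\lambda_4=\frac{d^2}{2}+f^2,\quad\lambda_5=-4bd,\nonumber\\
M_1=8\mu b,\qquad M_2=\mu d .
\end{gather}
The spectrum is
\begin{gather}
m_5^2=2(\mu+dv_\chi)^2,\qquad m_3^2=16b^2/\tau,\qquad\MM=2n_1n_1^T+8n_2n_2^T,\nonumber\\
n_1=(-2\sqrt3\,bc,\ \mu-2dv_\chi)^T,\qquad n_2=(ec,\ f\sigma_0)^T .
\label{eq:sosmasses}
\end{gather}

First let $d=0$, fix any $b>0$ with $24b^2<L$, and send $\mu\to\infty$ at fixed small $f$. The light eigenvalue of $\MM$ tends to $8e^2$, so holding $m_h$ fixed means $e^2\to\eta/8$. Then $\lambda_1<\pi/3$, and Eq.~(\ref{eq:uni}) holds if $f$ is small enough. In the limit, $\Mn^2/\mu^2\to2$, $s^2\mu^2\to8b^2$, $C\to1$ and $R\to3$. Equation~(\ref{eq:kV}) gives $\Mn^2(\kappa_V^2-1)\to24b^2$. The constant $L$ in Eq.~(\ref{eq:main}) therefore cannot be lowered.

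At finite mass it is better to use $d$ to set $m_5=m_H$. For any $C\in(0,1)$, let $S=\sqrt{1-C^2}$ and choose
\begin{gather}
\frac sc=\frac{\sqrt6\,S}{1+2C},\qquad m=\frac{\sqrt8\,c}{S},\qquad b=\frac1{\sqrt3},\qquad
\mu=\frac{m(2+C)}{3\sqrt2},\qquad dv_\chi=\frac{m(1-C)}{3\sqrt2},\nonumber\\
(ec,\ f\sigma_0)=\sqrt{\eta/8}\,(C,S).
\label{eq:family}
\end{gather}
These values satisfy the constraint in Eq.~(\ref{eq:sos}) and give $n_1=(m/\sqrt2)(-S,C)^T$. Hence $m_h^2=\eta$ and $m_H=m_5=m$. With $Z=(1+2C)^2+6S^2=9-2(1-C)^2$, we also have $m_3^2=Zm^2/9<m^2$. It follows that
\begin{equation}
\kappa_V=\frac{4+C-2C^2}{\sqrt{9-2(1-C)^2}},\qquad
\Mn^2=m_3^2=\frac{8(1+2C)^2}{9(1-C^2)} .
\label{eq:curve}
\end{equation}

It remains to check unitarity. From Eq.~(\ref{eq:family}),
\begin{equation}
e^2=\frac{\eta C^2}{8c^2}\leq\frac\eta8,\qquad f^2=\frac{\eta Z}{18}\leq\frac\eta2,\qquad
d^2=\frac{16}{27}\left(\frac{1+2C}{1+C}\right)^2\leq\frac43 ,
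\end{equation}
where $C\leq c$ follows from $\sqrt6\,C\leq1+2C$. Then $2\pi-6\lambda_1>0.089$ and $2\pi-2\bar\lambda=2\pi-2d^2-11f^2>2.19$. Their product exceeds $0.19$, while $9\lambda_2^2\leq9\eta^2/4<0.16$, so Eq.~(\ref{eq:cone}) holds. The left-hand sides of the other three conditions in Eq.~(\ref{eq:uni}) are below $10$, $1$ and $3$, respectively. The whole curve in Eq.~(\ref{eq:curve}) is allowed.

Table~\ref{tab:masses} compares this curve with Eq.~(\ref{eq:bound}). Together they fix the largest possible $\Mn$ to about 1\% at $\kappa_V=1.01$ and 4\% at $\kappa_V=1.1$. The choice $C=4/5$ gives $\kappa_V\simeq1.18$ with every new scalar above 1~TeV. For comparison, the maximum inferred from scans at $m_5=1$~TeV was about 1.1~\cite{HKL,LR}.

\begin{table}
\begin{tabular}{ccccc}
\hline\hline
$\kappa_V$ & $C$ & \ $\Mn$ attained, Eq.~(\ref{eq:curve})\ & \ limit on $\Mn$, Eq.~(\ref{eq:bound})\ & \ limit on $m_5$, Eq.~(\ref{eq:LR})\\
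\hline
1.01 & 0.98994 & 4884 & 4937 & 6070\\
1.02 & 0.97977 & 3429 & 3476 & 4280\\
1.05 & 0.9485 & 2121 & 2170 & 2685\\
1.10 & 0.8938 & 1441 & 1499 & 1873\\
1.20 & 0.772 & 928 & 1004 & 1290\\
\hline\hline
\end{tabular}
\caption{The largest $\Mn$ compatible with a coupling of at least $\kappa_V$ lies between the third and fourth columns. Masses are in GeV. The third column is evaluated at the listed $C$.}
\label{tab:masses}
\end{table}

\subsection{Sign of the deviation in the $hVV$ coupling}
\label{sec:signV}

We now show that every allowed point with $\Mn\geq M_V$ has $\kappa_V\geq1$, where
\begin{equation}
M_V^2=\frac{K-(4-\sqrt{10})\,\eta}{\sqrt{10}-1}\simeq5.6213,\qquad M_V\simeq583~{\rm GeV}.
\label{eq:MV}
\end{equation}
Appendix~\ref{app:degenerate} shows that such a point has $C>0$, and that $\kappa_V=\kappa_f=1$ if $s=0$. We therefore take $s>0$. Let $R_\pm=4\pm\sqrt{10}$ and $r=\sqrt{10}-3$. By Eq.~(\ref{eq:kV}), $\kappa_V>1$ follows once we exclude both $R\leq R_-$ and $C(R-4)\geq\sqrt{10}$. (The coupling $\kappa_V$ is positive when $R>0$.)

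\subsubsection{Excluding $R\leq R_-$}

Suppose that $R\leq R_-=1-r$. We first bound $\tau$. Inserting $D=m_H^2-8\lambda_1c^2$ into Eq.~(\ref{eq:A}) gives
\begin{equation}
W+8(1+r)\lambda_1c^2\geq(2+r)M_V^2+2\eta>12.6 .
\end{equation}
If $c^2\leq1/2$, Eqs.~(\ref{eq:cone}) and (\ref{eq:W}) bound the left-hand side by $7.6\pi c^2+\frac32\pi(1-2c^2)\leq3.8\pi<12$. Hence $\tau<1$, and Eq.~(\ref{eq:W}) gives $W<6\pi c^2$.

Next we bound $P$. From $3P\leq R_-D$ and $R_+R_-=6$ we get $2D-3P\geq(1+\sqrt{10})P$. Equation~(\ref{eq:A}) then gives
\begin{equation}
\frac{P}{c^2}<\frac{6\pi-(M_V^2+2\eta)(1+\tau)}{1+\sqrt{10}}<3.055-1.474\,\tau ,
\end{equation}
where the last expression is positive.

To bound $Y$ we use Eq.~(\ref{eq:V3}) with $q=3/\tau>3$. For such $q$,
\begin{equation}
\frac{q+5}{(q+1)(q+4)}\leq\frac1q,\qquad\frac{(q+5)^2}{q+4}\leq q+\frac{43}{7},\qquad(q+1)^2(q+4)\geq12q^2 ,
\end{equation}
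so that
\begin{equation}
\frac{3Y}{c^2}<3\tau(3.055-1.474\,\tau)+\left(\frac{27}{16}+\frac{387}{112}\tau\right)\lambda+\frac{2\tau}{9}\,8\lambda_1 .
\label{eq:Yup}
\end{equation}
On the other hand, Eq.~(\ref{eq:MV}) says that $(2+r)M_V^2+\eta=K+r\eta$. With $1-R\geq r$, Eq.~(\ref{eq:B}) therefore requires
\begin{equation}
(K+r\eta)(1+\tau)\leq\frac{3Y}{c^2}+6\lambda_2+8r\lambda_1+3\lambda'\tau .
\label{eq:Ylow}
\end{equation}

We insert Eq.~(\ref{eq:Yup}) into Eq.~(\ref{eq:Ylow}). Replacing $\lambda$ by $\bar\lambda$ absorbs the term $3\lambda'\tau$. We then use Eq.~(\ref{eq:xy}), together with $(r+\frac29)L<3.13$ and $K+r\eta-9.165-\frac29\eta>3.19$, to find
\begin{equation}
K+3.19\,\tau+4.42\,\tau^2<F(x,y)\equiv Kxy+3.13\,(1-x^2)+(5.31+10.86\,\tau)(1-y^2).
\label{eq:F}
\end{equation}
This inequality has no solution in the unit square. Indeed, $F-F(0,0)$ is a homogeneous quadratic, so $F$ is largest at the origin or on one of the edges $x=1$, $y=1$. On the edge $y=1$ it increases with $x$. Only the origin and the edge $x=1$ need to be checked.

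At the origin Eq.~(\ref{eq:F}) requires $3.93-7.67\tau+4.42\tau^2<0$, but this quadratic has negative discriminant. On the edge $x=1$ we put $y=1-\delta$. Since $K-10.62>1.75$ and $\delta\geq\delta^2$, Eq.~(\ref{eq:F}) requires
\begin{equation}
7.06\,\delta^2+4.42\,\tau^2+3.19\,\tau<10.86\,\tau(2\delta-\delta^2).
\end{equation}
The first two terms sum to at least $11.17\,\delta\tau$. This leaves $3.19-10.55\,\delta+10.86\,\delta^2<0$, and the discriminant is again negative. We conclude that $R>R_-$.

\subsubsection{Excluding $C(R-4)\geq\sqrt{10}$}

In this case $R\geq R_+>6$. Equation~(\ref{eq:C}) can be written as $P(R-3)/R=\eta+Y-gc^2-\lambda s^2$. We bound $Y$ by Eq.~(\ref{eq:V2}) and insert the result into $m_3^2=P/c^2+\lambda_2+g/2$. With $\vartheta=(R-6)/(R-3)\in(0,1)$, this gives
\begin{equation}
m_3^2\leq(1-\vartheta)\lambda_2+\vartheta\frac{\lambda_5}{2}
+\frac{R}{R-3}\left[\eta+\left(\eta+\frac\lambda2\right)\tau\right]
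+\frac{3\sqrt{6\eta\lambda(1+\tau)}}{2C(R-3)} .
\end{equation}
By Eq.~(\ref{eq:l2l5}), the first two terms sum to less than $2\pi/3$. For the others we use $R/(R-3)<1.73$ and $CR>C(R-3)>\sqrt{10}$. The latter implies
\begin{equation}
\tau<\frac{\tau R}{R-3}=\frac{6S^2}{C^2R(R-3)}<\frac35 .
\end{equation}
With $\lambda<\pi$ we arrive at
\begin{equation}
m_3^2<\frac{2\pi}{3}+2.33\,\eta+0.3\,\pi+1.47\sqrt{\pi\eta}<5<M_V^2 ,
\end{equation}
which is a contradiction. This establishes the first statement in Eq.~(\ref{eq:signs}). Appendix~\ref{app:sharp} gives allowed points with $\kappa_V<1$ and $\Mn$ arbitrarily close to $M_V$.

\subsection{Sign of the deviation in the $hf\bar f$ coupling}
\label{sec:signf}

The threshold for the fermion coupling is
\begin{equation}
M_f^2=3\pi+\frac34K-2\eta+\sqrt{\frac23}\,\Gamma_0\simeq37.995,\qquad
\Gamma_0=\frac K2+6\pi-3\eta\simeq24.261,
\label{eq:Mf}
\end{equation}
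or $M_f\simeq1516$~GeV. Let $\Mn\geq M_f$. As before we may take $s>0$ and $C>0$. By Eq.~(\ref{eq:kf}) it suffices to exclude $R\leq\sqrt6$.

Suppose that $R\leq\sqrt6$. Equations~(\ref{eq:A}) and (\ref{eq:W}) give $(R-2)D>M_f^2+2\eta-6\pi>19.6$. Hence $R>2$ and $D>43$, and Eq.~(\ref{eq:R}) gives $\tau<3L/(2D)<0.3$. We define
\begin{equation}
w=\Delta S^2/c^2\leq L(1-x^2),\qquad j=K/6-\lambda_2 .
\end{equation}
From Eq.~(\ref{eq:xy}) and $2xy\leq x^2+y^2$,
\begin{equation}
\frac K3>j>\frac{K}{12}\left(\frac wL+\frac\lambda\pi\right)>0.1269\,w+0.3281\,\lambda .
\label{eq:j}
\end{equation}

This time we need a lower bound on $Y$. We take $q=-p$ in Eq.~(\ref{eq:V3}), with $p=4.8/\tau>16$, and insert $\MM_{11}=\eta+RP\tau/2$:
\begin{equation}
-3Y\leq9P\,\frac{(p-5)(p-1)+4R/3}{(p-1)^2(p-4)}+\frac9{16}\frac{(p-5)^2}{p-4}\lambda s^2+\frac{24\eta}{\tau(p-1)^2(p-4)} .
\end{equation}
The first term is at most $9P/p$, because $(3-R)p\geq3$. The second is at most $(\frac9{16}p-3)\lambda s^2$, because $p\geq11/2$. The third is at most $3\eta s^2$, because $(4.8-\tau)^2(p-4)\geq8(1+\tau)$. Using $P\tau=2wc^2/R$ and $3g<3\lambda_2+6\pi$, Eq.~(\ref{eq:C}) becomes
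\begin{equation}
\frac{(3-R)D}{c^2}<\Gamma_0-3j+\frac{15w}{4R}+2.7\lambda .
\end{equation}
Since $\Gamma_0>3j$ and $R\leq\sqrt6$, it follows that
\begin{equation}
\frac{R(3-R)D}{c^2}<\sqrt6\,\Gamma,\qquad
\Gamma\equiv\Gamma_0-3j+\frac{15w}{4\sqrt6}+2.7\lambda<39.1 ,
\label{eq:Gamma}
\end{equation}
where the numerical bound uses Eq.~(\ref{eq:j}), $w<L$ and $\lambda<\pi$.

The functions $R/(3-R)$ and $(R-2)/[R(3-R)]$ both increase on $2<R\leq\sqrt6$. Equation~(\ref{eq:Gamma}) thus implies
\begin{equation}
\tau=\frac{6wc^2}{R^2D}>\frac{(3-\sqrt6)\,w}{\Gamma}>0.014\,w,\qquad
\frac{(R-2)D}{c^2}<\sqrt{\frac23}\,\Gamma .
\label{eq:two}
\end{equation}
Meanwhile Eq.~(\ref{eq:A}), the first bound in Eq.~(\ref{eq:W}), and Eq.~(\ref{eq:Mf}) give
\begin{equation}
\frac{(R-2)D}{c^2}>(M_f^2+2\eta)(1+\tau)-3\pi-\frac92\lambda_2-\frac{3\pi}{2}\tau
>\sqrt{\frac23}\,\Gamma_0+\frac92j+33.7\,\tau .
\end{equation}
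Comparing the two bounds on $(R-2)D/c^2$, we find
\begin{equation}
\left(\tfrac92+\sqrt6\right)j+33.7\,\tau<1.25\,w+2.21\,\lambda .
\end{equation}
By Eqs.~(\ref{eq:j}) and (\ref{eq:two}), however, the left-hand side exceeds $1.35\,w+2.27\,\lambda$. This contradiction establishes the second statement in Eq.~(\ref{eq:signs}).

Appendix~\ref{app:sharp} gives allowed points with $\kappa_f>1$ and $\Mn$ arbitrarily close to $M_f$. These points also have $\kappa_V>1$. Hence $M_f$ is exactly the mass at which a simultaneous enhancement of both couplings, the scenario studied in Ref.~\cite{HKL2}, ceases to be possible.

\subsection{The decoupling limit and the role of the vacuum}

The same inequalities show that large physical masses force the pattern of Eq.~(\ref{eq:HKL}), with no assumption on the size of $M_1$ or $M_2$. Let $\Mn^2\geq6\pi$ and $s>0$. Equations~(\ref{eq:A}) and (\ref{eq:W}) give $R>2$, so that $D\tau<3L/2$ and $\lambda s^2\MM_{22}<\pi(\eta+3L/2)$. Also $|g|\leq|\lambda_2|+|\lambda_2-\lambda_5|<8\pi/3$. Equations~(\ref{eq:C}) and (\ref{eq:V1}) then yield
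\begin{equation}
|R-3|\,D<8\pi+3\eta+\frac{3\pi}{2}+\frac92\sqrt{\pi\left(\eta+\frac32L\right)}<59,\qquad D>\Mn^2-\frac{8\pi}{3}.
\end{equation}
Thus $R-3$, $s^2$ and $S^2$ are all $\mathcal{O}(\Mn^{-2})$, uniformly over the allowed parameter space. From Eqs.~(\ref{eq:kV}) and (\ref{eq:kf}),
\begin{equation}
\kappa_V-1=\tfrac34s^2\left[1+\mathcal{O}(\Mn^{-2})\right],\qquad
1-\kappa_f=\tfrac14s^2\left[1+\mathcal{O}(\Mn^{-2})\right].
\end{equation}
In view of Secs.~\ref{sec:upper} and \ref{sec:family}, the largest possible deviations are asymptotically $L/(2\Mn^2)$ and $L/(6\Mn^2)$, respectively.

The global minimum condition cannot be dropped here or in Sec.~\ref{sec:signV}. To see this, fix quartic couplings that satisfy unitarity and boundedness from below, with $8\lambda_1>\eta$. Fix also any $R>R_+$, and let $s\to0$. The definition of $R$ determines $\alpha$, and $\MM_{11}$ determines $\Delta$, which grows like $1/s^2$. The relations $3P=RD$ and (\ref{eq:C}) then determine $M_1$ and $M_2$. All the new masses grow without bound, in the ratios $m_H^2:m_3^2:m_5^2\to1:R/3:(R-2)$, so the vacuum is a local minimum. Nevertheless Eq.~(\ref{eq:kV}) gives $\kappa_V<1$. The correlation $R\simeq3$ identified with decoupling in Ref.~\cite{CDGMS} is therefore not implied by Eq.~(\ref{eq:uni}) and boundedness from below alone.

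%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sec:conclusions}

We have replaced the leading-order and numerical description of decoupling in the GM model by inequalities that hold at every allowed parameter point. The $hVV$ coupling obeys Eq.~(\ref{eq:main}), whose constant is optimal. Explicit stable potentials show that the model reaches considerably further than the scans of Ref.~\cite{HKL} indicated: a 10\% enhancement survives to 1.44~TeV and a 1\% enhancement to 4.88~TeV. At finite $\kappa_V-1$ we have bracketed the largest possible mass, as in Table~\ref{tab:masses}, but have not determined it exactly.

The sign thresholds, by contrast, are exact. At tree level, $\kappa_V<1$ requires a new scalar lighter than $M_V\simeq583$~GeV, and $\kappa_f>1$ requires one lighter than $M_f\simeq1516$~GeV. The points with which we approach these thresholds have a small triplet vev, and hence small deviations, and lie near the edge of the unitarity region. This may explain why scans suggested a lower value of $M_V$.

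All of these statements refer to the tree-level model with the unitarity criterion of Eq.~(\ref{eq:uni}). Loop corrections break custodial symmetry~\cite{GVW} and can be large near the unitarity boundary~\cite{KS}. We have also imposed no experimental constraints beyond the values of $m_h$ and $v$. Further constraints would leave our inequalities valid, but may exclude the points that approach them.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The cases $s=0$ and $C=0$}
\label{app:degenerate}

Consider an allowed point with $\Mn\geq M_V$.

If $s=0$, Eq.~(\ref{eq:masses}) gives $\MM_{12}=0$ and $m_3^2=\MM_{22}+\lambda_5/2$. Were $h$ the singlet contained in $X$, we would have $\MM_{22}=\eta$. Equation~(\ref{eq:l2l5}) would then give $m_3^2<\eta+2\pi/3<M_V^2$. Hence $C=1$ and $\kappa_V=\kappa_f=1$.

If $s>0$ and $C=0$, then $P=0$ and $8\lambda_1>m_H^2\geq M_V^2$. Equations~(\ref{eq:uni}) and (\ref{eq:l2l5}) give
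\begin{equation}
m_3^2=2\lambda_2-\tfrac12\lambda_5<\pi+\tfrac32\lambda_2<2\pi-\tfrac32\lambda_1<5.23<M_V^2 ,
\end{equation}
so this case does not occur.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Parameter points that approach the thresholds}
\label{app:sharp}

We start from $M_1=M_2=\lambda_3=0$, $\lambda_1=\eta/8$, $\mu_2^2=-4\lambda_1$ and $\mu_3^2>0$. We choose
\begin{equation}
\eta<\lambda_2<K/6,\qquad\lambda_2-2\pi<\lambda_5\leq0,\qquad\lambda_2+\lambda_5/4>0 ,
\end{equation}
and take $\lambda_4>0$ small enough that Eq.~(\ref{eq:uni}) holds. Since $2\Tr\cof X=(\Tr X)^2-\Tr X^2\geq-|X|^2$, the terms proportional to $\lambda_2$ and $\lambda_5$ have a nonnegative sum. Therefore
\begin{equation}
V-V_0\geq\lambda_1(u-1)^2+\tfrac12\mu_3^2|X|^2+\lambda_4|X|^4 .
\end{equation}
The quartic part is positive, and $(u,X)=(1,0)$ is the unique global minimum, with a positive definite Hessian.

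Now turn on a small $s>0$, adjusting $M_1$, $\mu_2^2$ and $\lambda_1$ to maintain the two minimization conditions and $m_h^2=\eta$. These parameters are continuous at $s=0$, so unitarity and positivity of the quartic part persist. The global minimum remains in a neighborhood of $(1,0)$ on which $V$ is strictly convex. It must then coincide with the electroweak stationary point, and the parameter point is allowed.

As $s\to0$, Eqs.~(\ref{eq:masses}) and (\ref{eq:C}) give $C\to1$ and
\begin{equation}
D\to\mu_3^2+g-\eta,\qquad R\to3-\frac{3(g-\eta)}{D},\qquad\Mn^2\to D+\eta+\frac32\lambda_5 .
\end{equation}
By varying $\mu_3^2$ we can give $R$ any limiting value in $(0,3)$, and then
\begin{equation}
\Mn^2\to\frac{3(g-\eta)}{3-R}+\eta+\frac32\lambda_5 .
\label{eq:limit}
\end{equation}

For $R$ slightly below $R_-$, Eq.~(\ref{eq:kV}) gives $\kappa_V<1$ at small $s$. Taking $\lambda_5=0$, $\lambda_2\to K/6$ and $R\to R_-$, Eq.~(\ref{eq:limit}) tends to $(K-3\eta)/(\sqrt{10}-1)+\eta=M_V^2$.

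For $R$ slightly below $\sqrt6$, Eq.~(\ref{eq:kf}) gives $\kappa_f>1$. Taking $\lambda_2\to K/6$, $\lambda_5\to K/6-2\pi$ and $R\to\sqrt6$, Eq.~(\ref{eq:limit}) tends to $\Gamma_0/(3-\sqrt6)+\eta+K/4-3\pi$. This equals $M_f^2$, because $1/(3-\sqrt6)=1+\sqrt{2/3}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
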